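\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cau}{\mathrm{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{Necessary and Sufficient Criteria for the Averaging Formula\\ of the Conditional Lyapunov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shintani and Umeno proposed that the conditional Lyapunov exponent of a driven map is the average of the exponents obtained by freezing the input. We determine exactly which inputs obey this formula for all periodic sequences of generalized Boole maps. Two stationary inputs give the same exponents if and only if their convex combinations have the same laws. Hence the formula holds if and only if every convex combination of input values is distributed as a single value, and a nonconstant ergodic input of this kind must be Cauchy distributed. For inputs of finite variance we find an exact sum rule for the error. We also construct mixing Cauchy inputs of arbitrarily large scale under which the Boole map does not synchronize.
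\end{abstract}

\maketitle

\section{Introduction}

Two copies of a chaotic system that receive a common input may synchronize, and the usual criterion for this is a negative conditional Lyapunov exponent $\lambda$ \cite{FY,PC,Toral}. It is much less clear which properties of the input fix the value of $\lambda$. For the system $x_{t+1}=f(x_t)+\xi_t$, Shintani and Umeno \cite{SU} proposed the formula
\begin{equation}\label{eq:SU}
\lambda=\tilde\lambda,\qquad \tilde\lambda:=\int \lambda_\Psi(s)\,{\rm P}_\xi(\dr s),
\end{equation}
where ${\rm P}_\xi$ is the distribution of the input and $\lambda_\Psi(s)$ is the Lyapunov exponent of the autonomous map $f+s$. They inferred that temporal correlations of the input play no role, and they expected the same in higher dimensions.

Their derivation identifies the conditional law of $x_t$ given $\xi_t=s$ with the invariant law of $f+s$. This step is not valid: for an independent input the first law does not depend on $s$, while the second does. Nevertheless Eq.~\eqref{eq:SU} is exactly right in their example, the Boole map with Cauchy input. This raises the question of when it holds.

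Several related results are known. Averaging over Cauchy disorder amounts to a complex shift of a parameter in the Lloyd model \cite{Lloyd}, the Maryland model \cite{GFP} and a correlated Lloyd model \cite{Kozlov}. Pujals, Robert and Shub \cite{PRS} used harmonic functions to average the entropy of a Blaschke product over rotations. Gonz\'alez-Tokman and Oldfield extended this to random products that expand on average \cite{GO1}, and recently gave conditions for chaos and for synchronization of random Blaschke products \cite{GO2}. Penrose and Beck \cite{PB} proved that averaging over frozen maps is asymptotically correct for slow switching between two expanding Blaschke products. We borrow the complex shift and the harmonic averaging from these works. To our knowledge, no necessary and sufficient condition for Eq.~\eqref{eq:SU} has been given.

This paper makes two claims. The first identifies the information about the input that the exponents contain: it is the family of laws of its convex combinations, no more and no less. This decides when Eq.~\eqref{eq:SU} holds. The second claim is that the distribution of the input does not determine the synchronization transition, even for the Boole map with mixing Cauchy input.

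Section~\ref{sec:def} gives the definitions and states the claims. Section~\ref{sec:proof} proves the first claim, and Secs.~\ref{sec:cauchy} and \ref{sec:var} treat Cauchy inputs and inputs of finite variance. Section~\ref{sec:second} proves the second claim. The appendices contain the ergodic theory and a lemma from Fourier analysis.

\section{Definition and Main Claims}\label{sec:def}

Let $\cB$ be the class of generalized Boole maps, that is, nonconstant functions
\[
f(x)=ax+b_0-\sum_{j=1}^{k}\frac{m_j}{x-p_j},\qquad a\ge0,\quad m_j>0,\quad k\ge0,
\]
with real $b_0$ and distinct real $p_j$. We call $a$ the slope. The class contains both maps of Ref.~\cite{SU}, namely the Boole map $g(x)=(x-1/x)/2$ and $h(x)=2x/(1-x^2)$. We study
\begin{equation}\label{eq:sys}
x_{t+1}=f_t(x_t)+\xi_t,\qquad f_t\in\cB,\quad f_{t+N}=f_t ,
\end{equation}
on the circle $\RR\cup\{\infty\}$, and write $A=a_0\cdots a_{N-1}$ for the product of the slopes. The case $N=1$ is the setting of Ref.~\cite{SU}. General $N$ describes the $N$-dimensional ring $x^{(j+1)}_{t+1}=f_j(x^{(j)}_t)+\xi_t$, $j\in\mathbb Z_N$, which splits into $N$ time-shifted copies of Eq.~\eqref{eq:sys}.

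An \emph{input} is a stationary real process $(\xi_t)_{t\in\mathbb Z}$ with $\EE\ln(1+|\xi_0|)<\infty$. It may be random or deterministic, and it need not be ergodic. We measure errors in the metric $\dr x/(1+x^2)$ of the circle and put
\[
L_T(x_0;\xi)=\ln\left(\frac{1+x_0^2}{1+x_T^2}\,\frac{\partial x_T}{\partial x_0}\right).
\]
Section~\ref{sec:cont} compares this with the Euclidean metric. For $w$ in the upper half-plane $\HH$, let $\Cau_w$ be the Cauchy law with median $\re w$ and scale $\im w$.

The exponent always exists, as we show in Appendix~\ref{app:erg}.

\begin{Prop}\label{prop}
For every input, almost surely, $L_T(x;\xi)/T$ converges for Lebesgue-almost every $x$ to a limit $\Lambda$ that does not depend on $x$. For every $w\in\HH$,
\begin{equation}\label{eq:lam}
\lambda(f,\xi):=\EE\Lambda=\lim_{T\to\infty}\frac1T\,\EE\int L_T(x;\xi)\,\Cau_w(\dr x).
\end{equation}
If $N=1$ and $\xi$ is ergodic, then $\Lambda=\lambda$ almost surely. Where $\Lambda<0$, almost every pair of trajectories synchronizes exponentially fast. Where $\Lambda>0$, almost no pair synchronizes.
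\end{Prop}

The right side of Eq.~\eqref{eq:SU} is itself an exponent of this type: $\tilde\lambda=\lambda(f,\tilde\xi)$ for the \emph{frozen} input $\tilde\xi_t=\xi_0$. Thus Eq.~\eqref{eq:SU} compares two inputs, and our first claim makes this comparison for any two.

\begin{Thm}\label{thm1}
For two inputs $\xi$ and $\xi'$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_{t=1}^n\theta_t\xi_t$ and $\sum_{t=1}^n\theta_t\xi'_t$ have the same law for all $n$ and all $\theta_t\ge0$ with $\sum\theta_t=1$.
\item[(ii)] $\EE L_T(x;\xi)=\EE L_T(x;\xi')$ for every system \eqref{eq:sys}, every $T$ and every $x$.
\item[(iii)] $\lambda(f,\xi)=\lambda(f,\xi')$ for every system \eqref{eq:sys}.
\end{enumerate}
If $\EE e^{r|\xi_0|}<\infty$ for some $r>0$, they hold only when the two processes have the same law.
\end{Thm}

Call an input \emph{convex invariant} if every convex combination of finitely many $\xi_t$ has the law of $\xi_0$.

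\begin{Cor}\label{cor}
Equation \eqref{eq:SU} holds for every system \eqref{eq:sys} if and only if the input is convex invariant. An ergodic convex invariant input is constant or Cauchy distributed. For an independent input, Eq.~\eqref{eq:SU} holds for all $f\in\cB$ with $N=1$ if and only if $\xi_0$ is constant or Cauchy distributed.
\end{Cor}

For inputs of finite variance one map suffices to detect the failure. Write $\lambda(b)$ and $\tilde\lambda(b)$ for the two sides of Eq.~\eqref{eq:SU} when a constant bias $b\in\RR$ is added to the input.

\begin{Thm}\label{thm2}
Let $N=1$, and let $f\in\cB$ have slope $0<a<1$ and $k\ge1$ poles. Put $\Gamma=2\sum_j\im q_j>0$, where $q_1,\dots,q_k$ are the zeros of $f'$ in $\HH$. If $\EE\xi_0^2<\infty$, then
\begin{equation}\label{eq:rule}
\lim_{y\to\infty}y^3\!\int[\lambda(b)-\tilde\lambda(b)]\,\Cau_{iy}(\dr b)
=\frac{\Gamma(1-a)^3}{2}\sum_{j,l\ge0}a^{j+l}\,\EE(\xi_j-\xi_l)^2 .
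\end{equation}
Unless $\xi_1=\xi_0$ almost surely, each of the inequalities $\lambda(b)>\tilde\lambda(b)$ and $\lambda(b)<\tilde\lambda(b)$ holds on a set of biases of positive measure.
\end{Thm}

Our second claim concerns the Boole map. With independent input of law $\Cau_{i\varepsilon}$ it has $\lambda<0$ for all $\varepsilon>1$, and $\lambda\to-\ln2$ as $\varepsilon\to\infty$ \cite{SU}.

\begin{Thm}\label{thm3}
For every $\varepsilon>0$ there is a mixing input with ${\rm P}_\xi=\Cau_{i\varepsilon}$ for which the Boole map has $\lambda>0.09$.
\end{Thm}

\section{Proof of the first claim}\label{sec:proof}

Below, $K$ denotes constants that depend neither on time nor on the realization of the input.

\subsection{Continuation to the upper half-plane}\label{sec:cont}

Let $\overline\HH=\HH\cup\RR$ and $\widehat\HH=\overline\HH\cup\{\infty\}$. The Cayley transform $w\mapsto(w-i)/(w+i)$ takes $\widehat\HH$ to the closed unit disc and turns each $f\in\cB$ into a finite Blaschke product $B$. The Cauchy laws become the harmonic measures, and $f$ carries $\Cau_w$ to $\Cau_{f(w)}$ \cite{Letac,Martin}. If $B$ has degree $d$, it has $d$ zeros $\alpha_j$ and $d-1$ critical points $\gamma_j$ in the disc \cite{GMR}, and on the unit circle
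\begin{equation}\label{eq:logB}
\ln|B'(z)|={\rm const}+2\sum_j\ln|1-\bar\gamma_jz|-2\sum_j\ln|1-\bar\alpha_jz| .
\end{equation}
Hence $\ln[f'(x)(1+x^2)/(1+f(x)^2)]=\re\varphi_f(x)$ with $\varphi_f$ continuous on $\widehat\HH$ and holomorphic in $\HH$. For $(w,s)\in\widehat\HH\times\overline\HH$ put
\[
\varphi_f(w,s)=\varphi_f(w)-2\Log\frac{f(w)+s+i}{f(w)+i}.
\]
The quotient is never a negative real number, and its modulus lies between $(1+|s|)^{-1}$ and $1+|s|$. So $\varphi_f(w,s)$ is continuous, it is holomorphic in $\HH^2$, and
\begin{equation}\label{eq:bound}
|\varphi_f(w,s)|\le K+2\ln(1+|s|).
\end{equation}
Given $w_0\in\widehat\HH$ and $s_t\in\overline\HH$, let $w_{t+1}=f_t(w_t)+s_t$. By the chain rule,
\[
L_T(w_0;s):=\re\sum_{t<T}\varphi_{f_t}(w_t,s_t)
\]
agrees with the earlier $L_T$ for real arguments. It is the real part of a holomorphic function of $(w_0,s_0,\dots,s_{T-1})$ that is bounded in $w_0$ and grows at most logarithmically in $s$. The Poisson formula therefore applies. Averaging $w_0$, or one input value, or a common bias, over $\Cau_z$ amounts to replacing that variable by $z$. In particular, Eqs.~\eqref{eq:lam} and \eqref{eq:bound} and dominated convergence give
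\begin{equation}\label{eq:bias0}
\int\lambda(b)\,\Cau_z(\dr b)=\lim_{T\to\infty}\frac1T\,\EE L_T(w_0;\xi+z),\qquad z,w_0\in\HH .
\end{equation}

Put $U_f(w)=\int\ln f'(x)\,\Cau_w(\dr x)$. Since $\int\ln(1+x^2)\,\Cau_w(\dr x)=2\ln|w+i|$, we have for $w_0\in\HH$
\begin{equation}\label{eq:LU}
L_T(w_0;s)=\sum_{t<T}U_{f_t}(w_t)+2\ln\frac{|w_0+i|}{|w_T+i|}.
\end{equation}
Suppose that $A<1$, $s_t=\xi_t+z$ and $\im w_0\ge\im z$. Then $\im w_t\ge\im z$ and $|w_{t+1}|\le a_t|w_t|+K+|\xi_t|$ for all $t$. Thus $\ln|w_T+i|\le K+\max_{t<T}\ln(1+|\xi_t|)$, which is $o(T)$ almost surely and in mean. We obtain
\begin{equation}\label{eq:bias}
\int\lambda(b)\,\Cau_z(\dr b)=\lim_{T\to\infty}\frac1T\sum_{t<T}\EE\,U_{f_t}(w_t),\qquad w_{t+1}=f_t(w_t)+\xi_t+z .
\end{equation}

The same estimate shows that the metric is immaterial when $A<1$. If $x_0$ and $b$ are drawn from $\Cau_{w_0}$ and $\Cau_z$, then $x_T$ has law $\Cau_{w_T}$ given $\xi$. By the Borel--Cantelli lemma, $\ln(1+x_T^2)=o(T)$ almost surely. So our exponent equals the Euclidean one for almost every bias.

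\subsection{Sufficiency}

The following lemma is proved in Appendix~\ref{app:four}.

\begin{Lem}\label{lem1}
Let $X,X'$ be random vectors in $\RR^n$ with finite logarithmic moments such that $\EE e^{i\theta\cdot X}=\EE e^{i\theta\cdot X'}$ for all $\theta\in[0,\infty)^n$. If $\Phi$ is continuous on $\overline\HH^{\,n}$, holomorphic in $\HH^n$, and $|\Phi(s)|\le K\ln(2+|s|)$, then $\EE\Phi(X)=\EE\Phi(X')$.
\end{Lem}

Under (i), the lemma gives $\EE L_T(w;\xi)=\EE L_T(w;\xi')$ for $w\in\HH$. Letting $w$ tend to the boundary and using Eq.~\eqref{eq:bound}, we get (ii). Equation \eqref{eq:lam} shows that (ii) implies (iii).

\subsection{Necessity}\label{sec:nec}

We use maps that are almost linear. Take positive slopes with $A<1$, and let
\[
f_0(x)=a_0\left(x-\frac{\kappa^2}{x}\right),\qquad f_t(x)=a_tx\quad(0<t<N).
\]
Then $U_{f_0}(w)=\ln a_0+2\ln|1+i\kappa/w|$, and $U_{f_t}=\ln a_t$ for the other maps.

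Fix $z\in\HH$. Let $w_t$ be the orbit in Eq.~\eqref{eq:bias} with $w_0=z$, and let $\hat w_t$ be the same orbit for $\kappa=0$. Both have imaginary part at least $\im z$, so the nonlinear term is at most $a_0\kappa^2/\im z$ in modulus. Since $A<1$, it follows that $|w_t-\hat w_t|\le K\kappa^2$. Therefore
\[
U_{f_0}(w_t)=\ln a_0+2\kappa\re(i/\hat w_t)+O(\kappa^2),
\]
uniformly in $t$ and $\xi$.

Extend the slopes periodically to negative times and define
\[
c_1=1,\qquad c_{j+1}=c_j\,a_{-j},\qquad S=\sum_{j\ge1}c_j,\qquad Z=\frac1S\sum_{j\ge1}c_j\,\xi_{-j}.
\]
The last series converges almost surely, because $c_{j+N}=Ac_j$ and $\ln(1+|\xi_{-j}|)=o(j)$. For $t=nN$ we have $\hat w_t=A^nz+\sum_{j=1}^tc_j(\xi_{t-j}+z)$. By stationarity this converges in law to $S(z+Z)$. Equation \eqref{eq:bias} now gives
\begin{equation}\label{eq:exp}
\int\lambda(b)\,\Cau_z(\dr b)=\frac{\ln A}{N}+\frac{2\kappa}{NS}\,\EE\re\frac{i}{z+Z}+O(\kappa^2).
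\end{equation}

Assume (iii). A bias can be absorbed into the maps, so the left side of Eq.~\eqref{eq:exp} is the same for $\xi$ and $\xi'$. Letting $\kappa\to0$, we find that $\EE\re[i/(z+Z)]$ is the same for both inputs at every $z\in\HH$. This function is $\pi$ times the Poisson integral of the law of $-Z$, and it determines that law. Hence $Z$ has the same law for both inputs.

Given positive weights $\theta_1,\dots,\theta_N$ with sum $1$, choose $a_{-j}=\theta_{j+1}/\theta_j$ for $1\le j<N$, and let $a_0\to0$. Then $Z\to\sum_{j\le N}\theta_j\xi_{-j}$ almost surely. This proves (i) for positive weights, and zero weights follow by continuity.

Finally, (i) implies that $\xi_0$ and $\xi_0'$ have the same law. If this law has an exponential moment, the characteristic functions of $(\xi_1,\dots,\xi_n)$ and $(\xi'_1,\dots,\xi'_n)$ are real analytic on $\RR^n$. They agree on an orthant, hence everywhere. This completes the proof of Theorem~\ref{thm1}. \qed

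\section{Example 1 for the first claim: Cauchy inputs}\label{sec:cauchy}

\subsection{Proof of Corollary \ref{cor}}

The first statement is Theorem~\ref{thm1} with $\xi'=\tilde\xi$.

Let $\chi(u)=\EE e^{iu\xi_0}$. Convex invariance gives $\EE e^{iu\xi_0}e^{iu'\xi_t}=\chi(u+u')$ for $u,u'\ge0$ and all $t$. If $\xi$ is ergodic, averaging over $t$ yields
\begin{equation}\label{eq:mult}
\chi(u+u')=\chi(u)\chi(u'),\qquad u,u'\ge0.
\end{equation}
By continuity, $\chi(u)=e^{i\eta u}$ for $u\ge0$, with $\eta\in\overline\HH$. So $\xi_0$ is constant or has law $\Cau_\eta$.

Now let the input be independent. If it is constant or Cauchy, it is convex invariant. Conversely, suppose that Eq.~\eqref{eq:SU} holds for $N=1$. By Sec.~\ref{sec:nec}, $Z=(1-a)\sum_{j\ge1}a^{j-1}\xi_{-j}$ has the law of $\xi_0$ for every $a\in(0,1)$. Also $Z=(1-a)\xi_{-1}+aZ'$, where $Z'$ is a copy of $Z$ independent of $\xi_{-1}$. Hence $\chi(u)=\chi((1-a)u)\chi(au)$ for all such $a$, which is Eq.~\eqref{eq:mult}. \qed

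\subsection{Solvable systems}

Besides independent Cauchy noise, the following inputs are convex invariant.

(a) Deterministic inputs $\xi_{t+1}=G(\xi_t)$, where $G\in\cB$ has a fixed point $\eta\in\HH$ and $\xi_0$ has law $\Cau_\eta$. Indeed, $z\mapsto\exp[i\sum_t\theta_tG^t(z)]$ is bounded and holomorphic in $\HH$ for $\theta_t\ge0$. Its mean under $\Cau_\eta$ is therefore its value $\exp(i\eta\sum_t\theta_t)$ at $\eta$. Such identities go back to Pitman and Williams \cite{PW}. This class contains all multiples of the chaotic signals generated by $g$ and $h$, and the quasiperiodic signal $\tan(\vartheta+\omega t)$ with uniform phase $\vartheta$.

(b) Ratios $\xi_t=X_t/Y_t$ of two independent copies of a nonzero centered stationary Gaussian process. Pillai and Meng \cite{PM} proved that every convex combination of such ratios is standard Cauchy, whatever the covariance.

Let $N=1$ and $a<1$, and take any convex invariant input with law $\Cau_\eta$. Orbits of $f+\eta$ stay in compact subsets of $\HH$, so this map has a fixed point in $\HH$ by the Denjoy--Wolff theorem. Corollary~\ref{cor} and Eq.~\eqref{eq:bias}, applied to the zero input with $z=\eta$, give
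\[
\lambda=\tilde\lambda=U_f(w),\qquad w=f(w)+\eta .
\]
For $f=g$ we have $2\eta=w+1/w$ with $|w|>1$, and $\lambda=\ln(|w+i|^2/2|w|^2)$. Thus $\lambda<0$ exactly when $|w|^2-1>2\im w$. Since $4|w|^2(|\eta|^2-1)=(|w|^2-1)^2-4(\im w)^2$, this is the condition $|\eta|>1$. For $\eta=i\varepsilon$ we recover the value
\[
\lambda=2\ln\bigl(1+\sqrt{1+\varepsilon^2}-\varepsilon\bigr)-\ln2
\]
of Ref.~\cite{SU}. The calculation there treats the state and a chaotic input as independent, which is no longer needed. All three inputs compared in that paper are convex invariant, and this is why they give equal exponents.

The restriction to $\cB$ cannot simply be dropped. For $f=-g$, the substitution $x_t\to(-1)^tx_t$ gives the map $g$ with input $(-1)^{t+1}\xi_t$. For independent input of law $\Cau_{i\varepsilon}$, the maps $g$ and $-g$ therefore have the same $\lambda$. A frozen input $s$, however, becomes the alternating input $\pm s$. For $|s|<1$ its attracting cycle is $\pm s+i\sqrt{1-s^2}$, with the same exponent as $g+s$. For $|s|>1$ the cycle is $\pm(|s|+\sqrt{s^2+3})/3$. This is closer to the pole than the attracting fixed point of $g+s$, whose modulus is $|s|+\sqrt{s^2-1}$, so its exponent is larger. Hence $\tilde\lambda>\lambda$ for $-g$.

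\section{Example 2 for the first claim: inputs of finite variance}\label{sec:var}

We prove Theorem~\ref{thm2}. Absorbing the mean into $b_0$, we may assume $\EE\xi_0=0$. On the real line $f'(x)=a\prod_j|x-q_j|^2/(x-p_j)^2$, so $U_f=\ln a+\re W$ with
\[
W(w)=2\sum_j\Log\frac{w-\bar q_j}{w-p_j}=\frac{\gamma}{w}+O(w^{-2}),\qquad \im\gamma=\Gamma .
\]
The function $W$ is holomorphic near infinity. For large $y$ we therefore have, in the half-plane $\im w\ge y$,
\[
|f'-a|\le Ky^{-2},\qquad |W'|\le Ky^{-2},\qquad |W''|\le Ky^{-3}.
\]

Let $w_*=iy/(1-a)+O(1)$ be the fixed point of $f+iy$. Start the orbit in Eq.~\eqref{eq:bias} at $w_*$, with $z=iy$, and put $\Delta_t=w_t-w_*$. Then
\[
|\Delta_{t+1}-a\Delta_t-\xi_t|\le Ky^{-2}|\Delta_t| .
\]
With $Y_t=\sum_{j=1}^ta^{j-1}\xi_{t-j}$, Minkowski's inequality gives $\|\Delta_t\|_2\le K$ and $\|\Delta_t-Y_t\|_2\le Ky^{-2}$ for large $y$. In particular $|\EE\Delta_t|\le Ky^{-2}$. By Taylor's formula,
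\[
y^3[\EE W(w_t)-W(w_*)]=y^3W'(w_*)\,\EE\Delta_t+\EE\Bigl[\Delta_t^2\int_0^1(1-u)\,y^3W''(w_*+u\Delta_t)\,\dr u\Bigr].
\]
The first term is $O(1/y)$. The inner integral is bounded, and as $y\to\infty$ it tends to $i\gamma(1-a)^3$, uniformly for bounded $\Delta_t$. The variables $Y_t^2$ are uniformly integrable, since $Y_t$ has the law of a partial sum of the $L^2$-convergent series $Y=\sum_{j\ge1}a^{j-1}\xi_{-j}$. The right side is thus $i\gamma(1-a)^3\EE Y_t^2+o(1)$, uniformly in $t$. Taking real parts and using Eq.~\eqref{eq:bias}, we get
\[
\lim_{y\to\infty}y^3\Bigl[\int\lambda(b)\,\Cau_{iy}(\dr b)-U_f(w_*)\Bigr]=-\Gamma(1-a)^3\,\EE Y^2 .
\]
For the frozen input the same holds with $Y=\xi_0/(1-a)$. Subtraction gives Eq.~\eqref{eq:rule}, because
\[
\frac{\EE\xi_0^2}{(1-a)^2}-\EE Y^2=\frac12\sum_{j,l\ge0}a^{j+l}\,\EE(\xi_j-\xi_l)^2 .
\]

Equation \eqref{eq:rule} also implies $\int[\lambda(b)-\tilde\lambda(b)]\,y^2(y^2+b^2)^{-1}\dr b\to0$. If $\lambda-\tilde\lambda$ had one sign almost everywhere, it would vanish almost everywhere by monotone convergence. The right side of Eq.~\eqref{eq:rule} would then be zero, so that $\xi_1=\xi_0$ almost surely. \qed

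For example, for the Boole map with independent Gaussian noise of variance $\sigma^2$, the limit in Eq.~\eqref{eq:rule} is $2\sigma^2/3$. Formula \eqref{eq:SU} thus fails, for a set of biases of positive measure, at every noise strength.

\section{Example for the second claim}\label{sec:second}

We prove Theorem~\ref{thm3} in three steps. First we find periodic inputs of arbitrary amplitude that leave the Boole map chaotic. Then we combine them into a process with Cauchy distribution. Finally we make that process mixing.

\subsection{A periodic input that never synchronizes}

Write $v=\im w$, $r=|w|^{-2}$ and $Q(w)=2rv/(1+r)$. Then $\im g(w)=v(1+r)/2$ and
\begin{equation}\label{eq:Ug}
U_g(w)=\ln\frac{1+r+2rv}{2}=\ln\frac{\im g(w)}{\im w}+\ln[1+Q(w)] .
\end{equation}

\begin{Lem}\label{lem2}
For every $\alpha\in\RR$, the Boole map with input $\alpha,-\alpha/2,\alpha,-\alpha/2,\dots$ has an attracting cycle $w,w_1$ in $\HH$, and
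\[
\tfrac12[U_g(w)+U_g(w_1)]\ge\lambda_*:=\tfrac12\ln(1+\sqrt3/2)>0.311 .
\]
\end{Lem}

\begin{proof}
Suppose that $w_1=g(w)+\alpha$ and $w=g(w_1)-\alpha/2$ with $w\in\HH$. Eliminating $\alpha$ gives $3w+1/w=-2/w_1$. The left side has imaginary part $v(3-r)$, so $r<3$. Comparing the two resulting expressions for $\im w_1$, we get
\[
|3w+1/w|^2=\frac{4(3-r)}{1+r}.
\]
On the other hand, $|3w+1/w|^2=(3+r)^2/r-12rv^2$. Solving for $v^2$ yields
\[
Q(w)^2-\frac34=\frac{(3-r)(5r^2-2r+9)}{12(1+r)^3}>0 .
\]
So $w$ lies in the compact subset $\{Q\ge\sqrt3/2\}$ of $\HH$, whatever $\alpha$ is.

It follows that the set of $\alpha$ for which a cycle in $\HH$ exists is closed. By the Schwarz lemma such a cycle is attracting, so the set is also open. It contains $\alpha=0$, with $w=i$, and hence it is all of $\RR$. The first terms on the right of Eq.~\eqref{eq:Ug} cancel along the cycle, and $Q(w_1)\ge0$. This gives the bound.
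\end{proof}

\subsection{Adjusting the distribution}

Let $\nu_2$ be the measure whose density is the minimum of the densities of $\Cau_i$ and $\Cau_{i/2}$. These cross at $\pm1/\sqrt2$, so $\nu_2$ has mass $1-\tau$, where
\[
\tau=\frac2\pi\Bigl(\arctan\sqrt2-\arctan\frac1{\sqrt2}\Bigr)=\frac2\pi\arcsin\frac13<0.22 .
\]
Let $\nu_1$ be the image of $\nu_2$ under $s\mapsto-2s$. Both $\nu_1$ and $\nu_2$ are at most $\Cau_i$.

Define a process $\zeta$ as follows. With probability $1-\tau$, draw $\alpha$ from $\nu_1/(1-\tau)$, and let $\zeta$ alternate between $\alpha$ and $-\alpha/2$ with a uniformly random phase. With probability $\tau$, let $\zeta$ be a constant drawn from $[\Cau_i-(\nu_1+\nu_2)/2]/\tau$. Then $\zeta$ is stationary and $\zeta_0$ has law $\Cau_i$.

\subsection{Making the input mixing}

For $0<p<1$, let $\zeta^p$ be the stationary process that switches to a fresh independent copy of $\zeta$ at each step with probability $p$. Put $\zeta^0=\zeta$. Let $e_t$ be independent standard Cauchy variables, independent of $\zeta^p$. For $0<\delta<\min(\varepsilon,1)$ define
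\[
\xi_t=(\varepsilon-\delta)\zeta^p_t+\delta e_t .
\]
This input has law $\Cau_{i\varepsilon}$. For $p>0$ it is mixing, because blocks separated by a switch are independent. Denote its exponent by $\lambda_{p,\delta}$. Averaging over the $e_t$ gives
\[
\EE L_T(i;\xi)=\EE L_T(i;s),\qquad s_t=(\varepsilon-\delta)\zeta^p_t+i\delta .
\]
The complex orbit $w_t$ of $i$ satisfies $\im w_t\ge\delta$ and $|w_{t+1}|\le|w_t|/2+K_\delta+\varepsilon|\zeta^p_t|$. Hence $\EE|w_t|^{1/2}$ is bounded uniformly in $t$ and $p$. So is $\EE\rho(i,w_t)$, where $\rho$ is the hyperbolic distance.

We first show that $\lambda_{p,\delta}$ is continuous in $p$. Lemma~\ref{lem3} in Appendix~\ref{app:erg} gives $|L_n(w;s)-L_n(i;s)|\le6\sqrt n\,\rho(i,w)$ for real $s$, and by Poisson averaging also for complex $s$. Cutting time into blocks of length $n$ and using stationarity, we obtain
\[
\Bigl|\lambda_{p,\delta}-\frac1n\EE L_n(i;s)\Bigr|\le\frac{K_\delta}{\sqrt n},
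\]
uniformly in $p\in[0,1)$. For fixed $n$ the expectation is a polynomial in $p$. Therefore $\lambda_{p,\delta}\to\lambda_{0,\delta}$ as $p\to0$.

By Eq.~\eqref{eq:LU}, $\lambda_{0,\delta}=\lim_TT^{-1}\sum_{t<T}\EE U_g(w_t)$. We always have $U_g\ge-\ln2$, since $g'\ge1/2$. When $\zeta$ alternates, the attracting cycle of Lemma~\ref{lem2} with amplitude $\varepsilon\alpha$ persists for small $\delta$ and depends continuously on $\delta$. By the Schwarz lemma it attracts $w_t$. Applying Fatou's lemma in $T$ and then in $\delta$, we find
\[
\liminf_{\delta\to0}\lambda_{0,\delta}\ge(1-\tau)\lambda_*-\tau\ln2>0.78\times0.311-0.22\times0.6932>0.09 .
\]
Choosing first $\delta$ and then $p>0$ small proves Theorem~\ref{thm3}. \qed

For every $\varepsilon>1$ we thus have two mixing inputs with the same distribution and opposite outcomes. By Proposition~\ref{prop}, the independent one synchronizes almost every pair of trajectories, while the one constructed here synchronizes almost none.

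\section{Conclusion}

We have established two claims. First, the conditional Lyapunov exponents of the systems \eqref{eq:sys} determine, and are determined by, the laws of the convex combinations of the input. The averaging formula \eqref{eq:SU} holds for all these systems exactly when the input is convex invariant, and it then holds in the mean at every finite time. For bounded or Gaussian inputs, in contrast, the exponents determine the whole law of the process. Second, no value of the Cauchy scale guarantees synchronization of the Boole map unless the correlations of the input are also specified.

Two questions remain. We have shown that single maps ($N=1$) suffice for the necessity in Corollary~\ref{cor} when the input is independent or has finite variance, but we do not know whether they suffice in general. Also, among multidimensional systems we have treated only unidirectional rings.

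\appendix

\section{Existence of the exponent}\label{app:erg}

We work in the unit disc, with normalized Lebesgue measure $m$ on the circle. Let $\rho$ be the distance defined by $|\dr z|/(1-|z|^2)$, and use the same letter for the corresponding distance in $\HH$. The dichotomy in the proof of Proposition~\ref{prop} and the criterion for synchronization are close to Theorem~1.1 of Ref.~\cite{GO2}, which builds on Ref.~\cite{GK}. The next lemma lets us treat all inputs together, including those with zero drift.

\begin{Lem}\label{lem3}
Let $F=B_{T-1}\circ\dots\circ B_0$ be a composition of Blaschke products of degree at most $d$. Let $V$ be the harmonic extension of $\ln|F'|$ from the circle to the disc. Then
\[
|V(z)-V(z')|\le(2d+2)\sqrt T\,\rho(z,z'),\qquad \Var_m\ln|F'|\le\pi^2d(d+1)\,T^{3/2}.
\]
\end{Lem}

\begin{proof}
Fix $z_0$, let $z_t$ be its orbit, and choose disc automorphisms $M_t$ with $M_t(0)=z_t$. The maps $\tilde B_t=M_{t+1}^{-1}\circ B_t\circ M_t$ fix $0$. Put $\tilde F_t=\tilde B_{t-1}\circ\dots\circ\tilde B_0$ and $\beta_t=|\tilde B_t'(0)|$, and let $J_t$ be the harmonic extension of $\ln|\tilde B_t'|$. The chain rule on the circle gives, throughout the disc,
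\begin{equation}\label{eq:dec}
V\circ M_0=\sum_{t<T}J_t\circ\tilde F_t+\ln|M_T'|\circ\tilde F_T-\ln|M_0'| .
\end{equation}

Let $\alpha_j$ be the zeros of $\tilde B_t(z)/z$, so that $|\alpha_j|\ge\beta_t$. On the circle $|\tilde B_t'|=1+\sum_jP_{\alpha_j}$, where $P_\alpha(z)=(1-|\alpha|^2)/|z-\alpha|^2$. Moreover
\[
\int\ln(1+P_\alpha)\,\dr m=\int\ln(2-2\re\bar\alpha z)\,\dr m=\ln\bigl(1+\sqrt{1-|\alpha|^2}\bigr).
\]
Since $1+\sum_j P_{\alpha_j}\le\prod_j(1+P_{\alpha_j})$, we get
\begin{equation}\label{eq:J}
J_t\ge0,\qquad J_t(0)\le(d-1)\sqrt{1-\beta_t^2}.
\end{equation}
Harnack's inequality gives $|\nabla J_t(0)|\le2J_t(0)$. Each of the last two terms in Eq.~\eqref{eq:dec} has gradient at most $2$ at the origin. Hence
\[
(1-|z_0|^2)|\nabla V(z_0)|\le4+2(d-1)\sum_{t<T}\beta_0\cdots\beta_{t-1}\sqrt{1-\beta_t^2}.
\]
The squares of the summands telescope to a number at most $1$, so the sum is at most $\sqrt T$. This proves the first bound.

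For the variance take $z_0=0$, and write $\ln|F'|=\sum_t\ell_t$, where $\ell_t$ is the contribution of $B_t$. Then $\Var\sum_t\ell_t\le2\sum_t\Cov(\ell_t,\sum_{u\ge t}\ell_u)$. The point reached at time $t$ has law $(M_t)_*m$. So the $t$-th covariance equals $\Cov_m(\ln|B_t'|\circ M_t,\,H)$, where $H=V_t\circ M_t$ and $V_t$ is the harmonic extension belonging to $B_{T-1}\circ\dots\circ B_t$. The first bound gives $|H(z)-H(0)|\le(2d+2)\sqrt T\operatorname{artanh}|z|$.

By Eq.~\eqref{eq:logB}, the function $\ln|B_t'|\circ M_t=\ln|(B_t\circ M_t)'|-\ln|M_t'|$ is a constant plus at most $2d$ terms $\pm2\ln|1-\bar cz|$ with $|c|<1$. Comparing Fourier series, we have
\[
\Cov_m\bigl(2\ln|1-\bar cz|,\,H\bigr)=-\int_0^1\frac{H(uc)-H(0)}{u}\,\dr u .
\]
Since $\int_0^1u^{-1}\operatorname{artanh}u\,\dr u=\pi^2/8$, summation gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
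Under the Cayley transform, $V$ is the function $L_T(\,\cdot\,;\xi)$, and $m$ is $\Cau_i$.

\emph{Step 1: dependence on the initial point.} By Lemma~\ref{lem3}, Chebyshev's inequality and the Borel--Cantelli lemma, $[L_T(x;\xi)-L_T(i;\xi)]/T\to0$ along $T=n^3$ for almost every $x$. By Eq.~\eqref{eq:bound} and Birkhoff's theorem, almost surely $L_T$ changes by $o(n^3)$ between $n^3$ and $(n+1)^3$, uniformly in the initial point. So the convergence holds along all $T$, and it remains to study $L_T(i;\xi)/T$.

\emph{Step 2: convergence.} Adjoin the phase of $f_t$, chosen uniformly and independently, to the input. This gives a stationary law on $\Omega=\mathbb Z_N\times\RR^{\mathbb N}$. By ergodic decomposition we may assume that this law $\mathbb P$ is ergodic. The dynamics defines a continuous skew product $\Theta$ on $\Omega\times\widehat\HH$, and $L_T$ is a Birkhoff sum of $\Theta$.

Suppose first that $\Theta$ has an invariant probability measure $\nu$ on $\Omega\times\HH$ with marginal $\mathbb P$. Birkhoff's theorem gives convergence of $L_T(w;\xi)/T$ at $\nu$-almost every point. Lemma~\ref{lem3} transfers this to $w=i$.

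Suppose now that there is no such measure. For almost every $\omega\in\Omega$, the empirical measures of the orbit of $(\omega,i)$ are tight, and each limit point is invariant with marginal $\mathbb P$. Such a limit gives no mass to the completely invariant set $\Omega\times\HH$. Otherwise its normalized restriction would be invariant, with marginal $\mathbb P$ by ergodicity. Thus $w_t$ visits each compact subset of $\HH$ with frequency zero.

The number $\beta_t=|f_t'(w_t)|\im w_t/\im f_t(w_t)$ tends to $1$ as $w_t$ approaches the boundary of $\widehat\HH$. This is because $(1-|B(z)|^2)/(1-|z|^2)$ extends continuously to the circle with the positive value $|B'|$. So Eq.~\eqref{eq:J} gives $\sum_{t<T}J_t(0)=o(T)$. Equation \eqref{eq:dec} with $z_0=0$ reads
\begin{equation}\label{eq:HD}
L_T(i;\xi)=\sum_{t<T}J_t(0)+\ln(1-|z_T|^2),
\end{equation}
and its last term is $-2\rho(i,w_T)+O(1)$. By the Schwarz--Pick lemma $\rho(i,w_T)$ is subadditive, and it is integrable. Kingman's theorem now shows that $L_T(i;\xi)/T$ converges to a nonpositive limit.

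In both cases Lemma~\ref{lem3} shows that the limit $\Lambda$ is shift invariant and unchanged when $i$ is replaced by another $w\in\HH$. The variables $L_T/T$ are uniformly integrable by Eq.~\eqref{eq:bound}, which gives Eq.~\eqref{eq:lam}.

\emph{Step 3: synchronization.} Equations \eqref{eq:J} and \eqref{eq:HD} give $1-|z_T|^2\le e^{L_T(i;\xi)}$. If the initial point has law $m$, the point at time $T$ is distributed by harmonic measure at $z_T$. It lies farther than $u$ from $z_T$ with probability at most $K(1-|z_T|^2)/u$. Taking $u=T^2(1-|z_T|^2)$ and using the Borel--Cantelli lemma, we see that almost every pair of trajectories is eventually within distance $e^{\Lambda T+o(T)}$.

If $\Lambda>0$, we are in the first case of Step 2. The measure $\int\delta_\omega\times\Cau_w\times\Cau_w\,\nu(\dr\omega,\dr w)$ is invariant for pairs of trajectories, and it is equivalent to $\mathbb P\times\Cau_i\times\Cau_i$. By Poincar\'e recurrence, the distance of almost every pair exceeds some positive number infinitely often.
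\end{proof}

\section{Proof of Lemma \ref{lem1}}\label{app:four}

For $0<\delta<1/2$ put
\[
\Phi_\delta(s)=\Phi(s_1+i\delta,\dots,s_n+i\delta)\prod_j(1-i\delta s_j)^{-2}.
\]
This function is holomorphic where all $\im s_j>-\delta$. Where all $\im s_j\ge-\delta/2$, it is bounded by $K_\delta\prod_j(1+|s_j|)^{-3/2}$.

Consider its Fourier transform $\hat\Phi_\delta(\theta)=\int_{\RR^n}\Phi_\delta(s)e^{-i\theta\cdot s}\dr s$. If some $\theta_j<0$, moving the $j$-th contour upward to infinity shows that $\hat\Phi_\delta(\theta)=0$. If all $\theta_j\ge0$, moving every contour to $\im s_j=-\delta/2$ gives $|\hat\Phi_\delta(\theta)|\le K_\delta\, e^{-\delta\sum_j\theta_j/2}$. Fourier inversion and Fubini's theorem therefore yield
\[
\EE\Phi_\delta(X)=(2\pi)^{-n}\int_{[0,\infty)^n}\hat\Phi_\delta(\theta)\,\EE e^{i\theta\cdot X}\,\dr\theta=\EE\Phi_\delta(X').
\]
On $\RR^n$ we have $\Phi_\delta\to\Phi$ as $\delta\to0$, with $|\Phi_\delta(s)|\le K\ln(2+|s|)$ uniformly in $\delta$. Dominated convergence completes the proof. \qed

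\end{document}
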